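\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Stability estimates for the truncated cone-beam transform]{Stability estimates for the exact inversion of the truncated cone-beam transform: long objects and opaque inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In cone-beam tomography, a function on $\R^3$ is to be recovered from its integrals over the rays issuing from a curve. With complete projections, Tuy's condition decides where this can be done stably. With truncated projections, exact reconstruction has required more, for instance a special curve or a chord of the curve through the point to be reconstructed.

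We show that Tuy's condition remains sufficient for two basic kinds of truncation. First, we solve the long object problem for an arbitrary trajectory on a cylinder around the object, connected or not. An explicit formula recovers the object in the Tuy region from a detector of finite height. Second, we show that the rays through sufficiently small opaque inclusions in general position can be discarded, at every point where the remaining rays satisfy Tuy's condition. Both estimates are of Lipschitz type and require no prior bound on the object.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the stability of region of interest (ROI) reconstruction from truncated cone-beam projections. The main tool for truncated data is the \emph{differentiated backprojection} (DBP), which goes back to Gelfand and Graev \cite{gg} and converts the measurements into Hilbert transforms of the object along lines \cite{pnc,zp}. If the Hilbert transform is known on a segment covering the support, it can be inverted stably. If the segment only overlaps the support, Alaifari, Defrise and Katsevich \cite{adk} obtained H\"older stability in the overlap, given a prior bound on the object. In three dimensions, however, the reduction to a 1D problem is available only on particular lines. We ask what can be recovered elsewhere. We call a reconstruction \emph{exact and stable} if the error in the ROI is at most a constant times a norm of the data error involving finitely many derivatives, however large the object is outside the ROI.

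For complete projections the answer is classical. Reconstruction at $x$ is possible if the source trajectory crosses every plane through $x$ (Tuy \cite{tuy}), and is unstable if it misses one of these planes (Finch \cite{finch}). The general inversion formulas \cite{tuy,grangeat,dc,ks} use the integrals of the object over all planes near $x$. They fail in two common situations.

The first is the \emph{long object problem}, in which the object extends along the scanner axis beyond both the detector and the trajectory. For the helix it was solved in \cite{dnk,k02,zp}, among other works, and Katsevich's formula was extended to a class of curves with positive curvature and torsion in \cite{kk}. Katsevich's general scheme \cite{k03} applies to complete trajectories, but, as noted there, its simplest weight does not solve the long object problem when the curve is not closed, and a suitable weight has to be found. For general curves, Pack, Noo and Clackdoyle \cite{pnc} reconstruct on chords of the trajectory (R-lines) and on measured lines covered by chords, and Pack and Noo \cite{pn} give formulas with flexible filtering directions. Chords need not fill the Tuy region, and a trajectory made of short disjoint arcs may have no usable chord at all. Chordless regions have been treated in particular geometries, by first reconstructing and subtracting the parts covered by chords \cite{cho,gindrier}. Trajectories have also been designed specifically to provide chord coverage \cite{yu}. To our knowledge it was not known whether Tuy's condition alone suffices.

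The second situation is that of \emph{opaque inclusions}, such as pieces of metal, which block all rays through them. In 2D one inclusion destroys stability everywhere, since every point lies on a blocked line. In 3D every point lies on a plane with incomplete data, but its singularities may all be visible. Local versions of Tuy's condition are used to assess and design trajectories \cite{cn,gang}. Microlocal analysis justifies them only up to a smooth error, which the data need not control. We know of no general exactness result here, even for the helix.

We prove that Tuy's condition is sufficient in both situations. Theorem \ref{thm1} gives an explicit formula for long objects. It rests on the observation that the steep rays in a suitable inversion formula contribute exactly zero, so that gaps can be cut into the Hilbert filter. Theorem \ref{thm2} treats small opaque inclusions, with or without axial truncation. There we construct an inversion formula whose kernel is analytic on the shadows of the inclusions. The contribution of the shadows is then controlled through the consistency of pairs of views, using an interpolation lemma proved in the appendix.

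\textbf{Remark.} The theorems provide a finite detector height and a positive inclusion size, depending on the trajectory and the ROI. We do not determine the optimal values, or the smallest number of derivatives in the estimates. Transverse truncation is not considered.

\section{The truncated cone-beam transform}

Let $\Sc$ be a finite union of disjoint compact intervals, let $a:\Sc\to\R^3$ be continuous and piecewise $C^1$, and put $\Gamma=a(\Sc)$. For $f\in C_c^\infty(\R^3)$ and $\theta\neq0$ define
\begin{equation}\label{data}
g(s,\theta)=\int_0^\infty f(a(s)+t\theta)\,dt,\qquad q(s,\theta)=\partial_sg(s,\theta)-\partial_sg(s,-\theta).
\end{equation}
Both functions are homogeneous of degree $-1$ in $\theta$. The truncated transform is the restriction of $g$ to a closed set $M\subset\Sc\times S^2$.

An \emph{arc} is the restriction of $a$ to a compact interval in $\Sc$. It \emph{crosses} a plane if its endpoints lie strictly on opposite sides. The \emph{Tuy region} $\T$ is the open set of points $x\notin\Gamma$ such that every plane through $x$ is crossed by an arc. Transversality is not required. If $\Sc$ is one interval, $\T$ is the interior of the convex hull of $\Gamma$, with $\Gamma$ removed.

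A geodesic triangulation of $S^2$ is \emph{adapted} to $x$ if each triangle $\sigma$ is assigned a compact interval $J_\sigma\subset\Sc$ with $x\notin a(J_\sigma)$, and a sign $\nu_\sigma$, such that for all $\omega\in\sigma$ the function $\nu_\sigma\,\omega\cdot(a(s)-x)$ is negative at the left end of $J_\sigma$ and positive at the right end. By compactness, every sufficiently fine triangulation can be adapted to a given $x\in\T$. It stays adapted under small rotations and small changes of $x$.

We need five facts, all known in some form. We include short derivations to fix the constants. The symbol $\delta$ denotes the Dirac distribution.

\begin{itemize}
\item[--] P1 (Grangeat's formula \cite{grangeat}). For a function $h$ on $\Sc\times S^2$ put
\[
Gh(s,\omega)=\int_{S^2}h(s,\theta)\,\delta'(\omega\cdot\theta)\,d\theta .
\]
This is odd in $\omega$, and vanishes if $h$ is even in $\theta$. Let $\mathcal Rf(\omega,p)$ be the integral of $f$ over the plane $\omega\cdot z=p$. Polar coordinates at $a(s)$ give
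\begin{equation}\label{grangeat}
Gg(s,\omega)=-(\partial_p\mathcal Rf)(\omega,\omega\cdot a(s)).
\end{equation}
In particular, $Gg(s,\omega)=Gg(t,\omega)$ whenever $\omega\cdot a(s)=\omega\cdot a(t)$.

\item[--] P2 (DBP, cf. \cite{pnc,zp}). If $y\notin\Gamma$ and $[s_1,s_2]\subset\Sc$, then
\begin{equation}\label{dbp}
\int_{s_1}^{s_2}q(s,y-a(s))\,ds=\int_\R\frac{\sgn t}{1-t}\Big[f\big(a(s)+t(y-a(s))\big)\Big]_{s=s_1}^{s=s_2}dt ,
\end{equation}
as one sees by differentiating in $s_2$. Thus the left side vanishes if the lines joining $y$ to $a(s_1)$ and $a(s_2)$ both miss the support of $f$.

\item[--] P3 (Filtering along a line, cf. \cite{k03,pn}). If $e$ and $x-a(s)$ are linearly independent, then
\begin{equation}\label{filter}
\pv\!\int_\R q(s,x+\tau e-a(s))\frac{d\tau}{\tau}
=-\frac14\int_{S^2}\sgn(\omega\cdot e)\,\partial_sGg(s,\omega)\,\delta(\omega\cdot(x-a(s)))\,d\omega .
\end{equation}
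Indeed, $q(s,\theta)=\int_\R\sgn(t)\,(a'\cdot\nabla f)(a+t\theta)\,dt$. Taking $t\tau$ as a new variable removes the factor $\sgn t$. By Fourier inversion the left side therefore equals
\[
-2\pi^2\int_{\R^3}\hat f(k)\,e^{2\pi ik\cdot x}\sgn(k\cdot e)\,(k\cdot a')\,\delta(k\cdot(x-a))\,dk .
\]
Polar coordinates, the Fourier slice theorem and (\ref{grangeat}) give (\ref{filter}).

\item[--] P4 (Inversion from complete data, cf. \cite{dc,ks,k03}). For a triangulation adapted to $x$,
\begin{equation}\label{cells}
f(x)=\frac1{8\pi^2}\sum_\sigma\nu_\sigma\int_{J_\sigma}\int_\sigma\partial_sGg(s,\omega)\,\delta(\omega\cdot(x-a(s)))\,d\omega\,ds .
\end{equation}
To see this, insert $\partial_sGg=-(\omega\cdot a')\,\partial_p^2\mathcal Rf$ and use the area formula. For almost every $\omega\in\sigma$, the signed number of zeros of $\omega\cdot(a(s)-x)$ in $J_\sigma$ is $\nu_\sigma$. Hence (\ref{cells}) reduces to Radon's formula $f(x)=-\frac1{8\pi^2}\int_{S^2}\partial_p^2\mathcal Rf(\omega,\omega\cdot x)\,d\omega$.

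\item[--] P5 (Necessity, cf. \cite{finch}). Suppose that a plane through $x\notin\Gamma$, with normal $\omega$, contains no ray of $M$ passing through $x$. Then on no neighborhood of $x$ can the $L^2$ norm of $f$ be bounded by finitely many derivatives of $g$ on $M$. Indeed, by compactness $|\omega\cdot\theta|$ is bounded below on the rays of $M$ that meet a small ball around $x$. Take $f_N(z)=\phi(z)e^{iN\omega\cdot z}$ with $\phi$ supported in that ball. Integration by parts along the rays shows that the data and their derivatives are $O(N^{-\infty})$ on $M$.
\end{itemize}

\section{Inversion of the truncated cone-beam transform: the long object problem}

The object is supported in a vertical cylinder $\F=\Omega\times\R$, where $\Omega\subset\R^2$ is compact and convex. We write $\bar z=(z_1,z_2)$ for the horizontal projection. A detector of finite height measures rays of bounded slope, so we put
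\[
M_\kappa=\{(s,\theta)\in\Sc\times S^2:\ |\theta_3|\le\kappa|\bar\theta|\}.
\]
We assume that $\Gamma\cap\F=\emptyset$ and that the source does not move straight toward the object:
\begin{itemize}
\item[--] H: There is $d>0$ such that, if the projection of an arc has diameter less than $d$, the line through any two distinct points of this projection misses $\Omega$.
\end{itemize}
This holds for every trajectory on the surface of a convex cylinder containing $\F$ in its interior. The motion on that surface is arbitrary. It may reverse, follow vertical segments, or be interrupted.

\begin{theorem}\label{thm1}
Assume H, and let $K\subset\T\cap\F$ be compact. There are finite $\kappa$ and $C$ such that
\begin{equation}\label{stab1}
\|f\|_{L^2(K)}\le C\,\|\partial_sg\|_{L^2(M_\kappa)}
\end{equation}
for all $f\in C_c^\infty(\R^3)$ supported in $\F$. More precisely, each point of $K$ has a neighborhood on which, for almost every $x$,
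\begin{equation}\label{formula}
f(x)=-\frac1{8\pi^2}\sum_{\sigma}\nu_\sigma\sum_{i=1}^3\ \pv\!\int_{\R\setminus T_{\sigma,i}}\frac{d\tau}{\tau}\int_{I_{\sigma,i}(x)}q\big(s,x+\tau e_{\sigma,i}-a(s)\big)\,ds ,
\end{equation}
and this formula uses only rays of $M_\kappa$. The directions $e_{\sigma,i}$, the sets of views $I_{\sigma,i}(x)$ and the gaps $T_{\sigma,i}$ are constructed in the proof and do not depend on $f$.
\end{theorem}

\begin{proof}
It suffices to work near one point $x_0\in K$.

\emph{Step 1: the triangulation.} We first show that each vertical plane through $x_0$ is crossed by an arc whose projection has diameter less than $d$. Let $\gamma(s)$ be the signed distance from $a(s)$ to the plane, with the sign chosen so that $\gamma(s_-)<0<\gamma(s_+)$ for some interval $[s_-,s_+]\subset\Sc$. Put
\[
s'=\sup\{s\in[s_-,s_+]:\gamma(s)<0\},\qquad s''=\inf\{s\in[s',s_+]:\gamma(s)>0\}.
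\]
On $[s',s'']$ the projection $\bar a(s)$ stays on a line through $\bar x_0\in\Omega$, so it is constant by H. There are points with $\gamma<0$ just before $s'$ and points with $\gamma>0$ just after $s''$. Two such points bound the required arc.

Every non-horizontal normal has a neighborhood disjoint from the equator of $S^2$. Hence every sufficiently fine triangulation can be adapted to $x_0$ in such a way that
\begin{equation}\label{short}
\operatorname{diam}\bar a(J_\sigma)<d\quad\text{whenever $\sigma$ meets the equator.}
\end{equation}
Let $\omega_1,\omega_2,\omega_3$ be the vertices of $\sigma$. For $\{i,j,k\}=\{1,2,3\}$, let $e_{\sigma,i}$ be the unit vector orthogonal to $\omega_j$ and $\omega_k$ with $e_{\sigma,i}\cdot\omega_i>0$. The directions from $x_0$ to $\Gamma$ form a null set. Taking the triangulation in a generic rotated position, we may therefore assume that no vertex is on the equator and that no line $x_0+\R e_{\sigma,i}$ meets $\Gamma$.

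\emph{Step 2: the formula without gaps.} For $x$ near $x_0$ put
\[
\gamma_i(s)=\omega_i\cdot(a(s)-x),\qquad I_{\sigma,i}(x)=\{s\in J_\sigma:\gamma_j(s)\gamma_k(s)<0\}.
\]
By Sard's theorem, for almost every $x$ each $\gamma_i$ has finitely many zeros. Fix such an $x$. All $\gamma_i$ have the same sign at either end of $J_\sigma$, so $I_{\sigma,i}(x)$ is a finite union of intervals whose endpoints are zeros of $\gamma_j\gamma_k$.

If $\gamma_1\gamma_2\gamma_3(s)\ne0$, then almost everywhere on the great circle $\omega\cdot(x-a(s))=0$,
\begin{equation}\label{signs}
\one_\sigma(\omega)-\one_{-\sigma}(\omega)=\frac12\sum_{i=1}^3\one_{I_{\sigma,i}(x)}(s)\,\sgn(\omega\cdot e_{\sigma,i}).
\end{equation}
To check this, write $\omega=\sum y_i\omega_i$. Then $\sgn y_i=\sgn(\omega\cdot e_{\sigma,i})$, and the circle is $\sum y_i\gamma_i=0$. If the $\gamma_i$ have equal signs, both sides of (\ref{signs}) vanish. If, say, $\gamma_1$ has the sign opposite to $\gamma_2$ and $\gamma_3$, then $y_1$ is a positive combination of $y_2$ and $y_3$, and both sides equal $\frac12(\sgn y_2+\sgn y_3)$.

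Since $Gg$ is odd in $\omega$, we can replace $\one_\sigma$ by $\frac12(\one_\sigma-\one_{-\sigma})$ in (\ref{cells}). Equations (\ref{signs}) and (\ref{filter}) then give (\ref{formula}) with all gaps empty. The integrations in $s$ and $\tau$ can be exchanged, because $q(s,x+\tau e_{\sigma,i}-a(s))$ is smooth in $\tau$ and $O(1/|\tau|)$, uniformly in $s$.

\emph{Step 3: the gaps.} Fix $\sigma$ and $i$, and write $e=e_{\sigma,i}$. For $x=x_0$, let $\tilde I$ and $E$ be the compact subsets of $J_\sigma$ on which $\gamma_j\gamma_k\le0$ and $\gamma_j\gamma_k=0$, respectively. Vertical rays occur only for $\tau$ in
\[
T_0=\{\tau:\ \bar x_0+\tau\bar e\in\bar a(\tilde I)\}.
\]
The vector $e$ lies in the non-vertical plane $\omega_j^\perp$, so $\bar e\neq0$ and $T_0$ is compact. Also $0\notin T_0$.

We claim that for $\tau\in T_0$ and $t\in E$, the points $y=x_0+\tau e$ and $a(t)$ have distinct projections, and that the line through these projections misses $\Omega$. Let $\bar y=\bar a(s)$ with $s\in\tilde I$. The plane containing $a(s)$ and the line $x_0+\R e$ is vertical. Its normal $|\gamma_k(s)|\omega_j+|\gamma_j(s)|\omega_k$ points into $\sigma$, so (\ref{short}) applies. The points $y$ and $a(t)$ are distinct, and they lie in a common non-vertical plane, namely the plane through $x_0$ with normal $\omega_j$ or $\omega_k$. Thus $\bar a(t)\neq\bar y=\bar a(s)$, and H proves the claim.

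The property in the claim is open. Choose a sufficiently small bounded open neighborhood $T=T_{\sigma,i}$ of $T_0$, whose closure does not contain $0$. For $x$ close to $x_0$, the endpoints $t$ of $I_{\sigma,i}(x)$ are close to $E$. For $\tau\in T$ the lines from $x+\tau e$ to the sources $a(t)$ therefore miss $\F$. By P2,
\[
\int_{I_{\sigma,i}(x)}q(s,x+\tau e-a(s))\,ds=0,\qquad\tau\in T.
\]
This proves (\ref{formula}).

On the compact set $\tilde I\times([-\infty,\infty]\setminus T)$, the direction of $x_0+\tau e-a(s)$ is continuous and never vertical. Its slope is thus bounded, and the same holds for $x$ near $x_0$ and $s$ near $\tilde I$. This gives $\kappa$. The same gaps, the same $\kappa$ and the same small ball $X$ around $x_0$ serve for all sufficiently small rotations of the triangulation.

\emph{Step 4: the estimate.} Let $q_s$ be $q(s,\cdot)$, set to zero on the directions of slope greater than $\kappa$. We may use $q_s$ in (\ref{formula}). By homogeneity, $\int|q_s|^2$ over a spherical shell of thickness $b$ equals $b\|q_s\|^2_{L^2(S^2)}$. Choose $\tau_0>0$ such that $[-\tau_0,\tau_0]$ meets no gap. The Hilbert kernel restricted to $|\tau|<\tau_0$ defines a bounded operator on $L^2$, so
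\[
\Big\|\pv\!\int_{|\tau|<\tau_0}q_s(x+\tau e-a(s))\frac{d\tau}\tau\Big\|_{L^2(X)}\le C\|q_s\|_{L^2(S^2)}.
\]
For $|\tau|\ge\tau_0$ we have
\[
\int_{S^2}\int_X|q_s(x+\tau e-a(s))|^2dx\,de\le\frac C{\tau^2}\int_{||\theta|-|\tau||\le C}|q_s(\theta)|^2d\theta\le\frac C{\tau^2}\|q_s\|^2_{L^2(S^2)}.
\]
In (\ref{formula}), integrate first in $\tau$, take absolute values, and enlarge $I_{\sigma,i}(x)$ to $\Sc$. Then take the $L^2(X)$ norm and average over small rotations of the triangulation. Each $e_{\sigma,i}$ has a bounded density on $S^2$ under this averaging. Minkowski's inequality and the two bounds give $\|f\|_{L^2(X)}\le C\int_\Sc\|q_s\|_{L^2(S^2)}ds$, which implies (\ref{stab1}).
\end{proof}

\textbf{Remarks.}
\begin{itemize}
\item[--] The rays of $M_\kappa$ meet only a bounded part of $\F$. The theorem therefore also applies to smooth objects of infinite length and arbitrary growth.
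\item[--] The estimate is independent of the algorithm. Two objects whose differentiated data are within $\eps$ of the measurements in $L^2(M_\kappa)$ differ by at most $2C\eps$ in $L^2(K)$.
\item[--] The problem is invariant under dilations of the axis. If $\Gamma$ and $K$ are compressed axially, $\kappa$ can be reduced by the same factor.
\end{itemize}

\begin{corollary}[Connected trajectories]
Assume H, let $\Sc$ be an interval, and let $x$ be an interior point of $\F$. The estimate (\ref{stab1}) holds for some neighborhood $K$ of $x$ and some finite $\kappa$ if and only if $x$ is an interior point of the convex hull of $\Gamma$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm1}. If $x$ is not interior to the convex hull, every neighborhood of $x$ meets a plane that misses $\Gamma$, and P5 applies.
\end{proof}

\begin{corollary}[Periodic scans]
Let an infinite connected trajectory satisfy H and be periodic under an axial translation. Assume that $\Omega$ lies in the interior of the convex hull of its projection. Then one finite $\kappa$ suffices to reconstruct every bounded part of $\F$ exactly and stably from a finite part of the scan.
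\end{corollary}

\begin{proof}
One period of $\F$ is a compact subset of the interior of the convex hull of a sufficiently long arc. Apply Theorem \ref{thm1} and translate.
\end{proof}

\section{Inversion of the truncated cone-beam transform: opaque inclusions}

We now drop the support constraint and H, and assume that $a$ is $C^\infty$ on each interval of $\Sc$. Let $V_1,\dots,V_m$ be distinct points of projective space. If $V_j$ is finite, let $v_j(s)$ be the unit vector from $a(s)$ toward $V_j$. If $V_j$ is at infinity, let $v_j(s)=v_j$ be a fixed unit vector representing it. The measured set is
\[
M'_\eta=\{(s,\theta):\ \text{the angle between $\theta$ and each $\pm v_j(s)$ is at least }\eta\}.
\]
For finite $V_j$ this excludes all rays through a ball around $V_j$ of radius comparable to $\eta$. For the vertical point at infinity it is axial truncation. We assume general position:
\begin{itemize}
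\item[--] G1: No $V_j$ lies on $\Gamma$, and no line through two of the $V_j$ meets $\Gamma$.
\item[--] G2: At most countably many lines through each $V_j$ contain $a(s)$ for more than one $s$.
\item[--] G3: For each $j$ there is a $t$ with $\det(v_j(t),a'(t),a''(t))\ne0$.
\end{itemize}
The \emph{local Tuy region} $\T'$ consists of the points $x$ such that every plane through $x$ is crossed by an arc along which $(x-a(s))\times v_j(s)\neq0$ for all $j$. Thus only unobstructed views of $x$ are counted.

\begin{theorem}\label{thm2}
Assume G1--G3, and let $K\subset\T'$ be compact. There are $\eta>0$ and $C$ such that
\begin{equation}\label{stab2}
\sup_K|f|\le C\,\|g\|_{C^3(M'_\eta)}\qquad\text{for all }f\in C_c^\infty(\R^3).
\end{equation}
\end{theorem}

By P5, no such estimate holds near a point $x\notin\Gamma$ if some plane through $x$ contains no unobstructed view of $x$. The proof of the theorem occupies the next two subsections. It suffices to work near one point $x_0\in K$.

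\subsection{An inversion formula with a kernel that is analytic on the shadows}

\begin{lemma}\label{lem1}
There are $\eta_0>0$, a constant $C$, and linear functionals $\I_x$ on $C^\infty(\Sc\times S^2)$, defined for $x$ near $x_0$, with the following properties.
\begin{itemize}
\item[(i)] $\I_xh$ depends only on $Gh$, and $|\I_xh|\le C\|h\|_{C^3}$. If $g$ is the transform of $f$, then $\I_xg=f(x)$.
\item[(ii)] If $h(s,\cdot)$ is supported within the angle $\eta_0$ of $v_j(s)$ for all $s$, then
\[
\I_xh=\int_\Sc\int_{S^2}\psi(s,\theta)h(s,\theta)\,d\theta\,ds .
\]
The kernel $\psi=\psi_{x,j}$ is piecewise continuous in $s$ and homogeneous of degree $-2$ in $\theta$. It extends holomorphically to the complex ball $|\theta-v_j(s)|<2\eta_0$, where $|\psi|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
We describe oriented planes by $(\omega,p)$ and put $\lambda=\omega\cdot x-p$. The jumps between triangles in (\ref{cells}) prevent analyticity, and we will remove them by moving weight between sources in a common plane. We use three facts about the analytic wave front set $WF_A$ \cite[Sections 8.4--8.5]{hormander}. For a boundary value of tempered growth from a wedge, $WF_A$ lies in the dual cone. It pulls back under analytic submersions. Finally, the integral of a distribution over a compact fiber is analytic if no covector of $WF_A$ over that fiber annihilates its tangent space.

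\emph{Step 1: a model transition.} For real $\beta$ and $\lambda\neq0$ let
\[
N(\beta,\lambda)=\frac1\pi\arg\big(\sqrt{\beta^2+i\lambda}-\beta\big),\qquad W=\partial_\lambda^2N,\qquad Y=W-\one_{\beta>0}\,\delta'(\lambda),
\]
with principal branches and with derivatives taken in the sense of distributions on $\R^2$. The numbers $\sqrt{\beta^2+i\lambda}\pm\beta$ have positive real parts and product $i\lambda$. Hence $N(\beta,\lambda)+N(-\beta,\lambda)=\frac12\sgn\lambda$. Since $N$ is analytic where $\beta<0$ or $\lambda\ne0$, the distribution $Y$ is analytic outside the origin.

The function $\log(\sqrt{\beta^2+i\lambda}-\beta)$ is holomorphic for $\operatorname{Im}\lambda<-(\operatorname{Im}\beta)^2$, because there $\operatorname{Re}\sqrt{\beta^2+i\lambda}>|\operatorname{Re}\beta|$. It grows at most logarithmically at the real boundary. This domain locally contains every wedge whose cone is strictly inside $\{\operatorname{Im}\lambda<0\}$. Taking the imaginary part of the boundary value, we find that $WF_A(W)$ lies in the conormal bundle of $\{\lambda=0\}$.

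\emph{Step 2: the triangulation.} Choose finitely many arcs, as in the definition of $\T'$, which together cross all planes through $x_0$. Let $\J$ be the union of their parameter intervals. Let $C_j$ be the great circle of normals of the planes through $x_0$ and $V_j$. Call $\omega\in C_j$ \emph{good} if its plane meets the chosen arcs only transversally, avoids their endpoints, and contains no line through a $V_i$ on which $a(s)$ lies for two values $s\in\J$.

Almost every $\omega\in C_j$ is good. For transversality, apply Sard's theorem to the smooth map sending $s\in\J$ to the plane through $x_0,V_j,a(s)$. The last condition excludes countably many planes by G2, since none of the lines in question contains $x_0$.

Take a fine triangulation in a generic rotated position, adapted to $x_0$ with the chosen arcs. Then no vertex lies on a $C_j$, and the edges meet the $C_j$ transversally in finitely many good points, which we call \emph{junctions}. Also, no line through $x_0$ orthogonal to an edge meets $a(\J)$. Let $\I^0_xh$ be the right side of (\ref{cells}) with $h$ in place of $g$. Integration by parts gives
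\begin{equation}\label{weight}
8\pi^2\I^0_xh=\iint w^0\,Gh\;(\omega\cdot a'(s))\,d\omega\,ds,\qquad
w^0=\sum_\sigma\nu_\sigma\one_{J_\sigma}(s)\one_\sigma(\omega)\,\delta'(\lambda),
\end{equation}
where $p=\omega\cdot a(s)$.

\emph{Step 3: correction at a junction.} Let $\omega_0$ be a junction and $\Pi_0$ the corresponding oriented plane through $x_0$. Put $\beta=\omega\cdot e$, where $e$ is a unit vector orthogonal to the edge. Let $s_1,\dots,s_k\in\J$ be the parameters with $a(s_\alpha)\in\Pi_0$, and let $\nu_\alpha=\sgn(\omega_0\cdot a'(s_\alpha))$. Near $(s_\alpha,\omega_0)$,
\[
w^0=\nu_\alpha\,(b_\alpha+c_\alpha\one_{\beta>0})\,\delta'(\lambda)
\]
with constants $b_\alpha,c_\alpha$. Counting signed intersections for each of the two adjacent triangles gives $\sum b_\alpha=\sum(b_\alpha+c_\alpha)=1$. Thus $\sum c_\alpha=0$.

On a small neighborhood $O$ of $\Pi_0$, the intersections continue to smooth functions $t_\alpha$ of the plane. We take the neighborhoods of different junctions disjoint, and such that $O$ contains no plane through a point $V_j\notin\Pi_0$. Let $I_\alpha\subset\J$ be short disjoint closed intervals centered at the $s_\alpha$. For $\alpha\ge2$ put
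\[
O_\alpha=\{\Pi\in O:\ t_1(\Pi)\in I_1,\ t_\alpha(\Pi)\in I_\alpha\},\qquad
K_\alpha=\{\Pi\in O_\alpha:\ \Pi\text{ contains some }V_j\}.
\]
The points $a(s_1),a(s_\alpha),V_j$ are not collinear. If the intervals are short enough, the same holds throughout $I_1\times I_\alpha$, and $K_\alpha$ is a compact subset of $O$.

For $x=x_0$, the set $Z=\{\beta=\lambda=0\}$ consists of the planes containing the line $x_0+\R e$. This line contains no $V_j$, because the edge does not lie on $C_j$. Hence $K_\alpha\cap Z=\{\Pi_0\}$. We can therefore choose $\chi_\alpha\in C_c^\infty(O)$, equal to $1$ near $K_\alpha$, whose support meets $Z$ only in the interior of $O_\alpha$. For $x$ near $x_0$, the product $\one_{O_\alpha}\chi_\alpha Y(\beta,\lambda)$ is then a well-defined distribution of order at most two, uniformly in $x$. Define
\[
8\pi^2\I_xh=8\pi^2\I^0_xh+\sum_{\text{junctions}}\ \sum_{\alpha\ge2}c_\alpha\iint\one_{O_\alpha}\chi_\alpha Y\,\big[Gh(t_\alpha,\omega)-Gh(t_1,\omega)\big]\,d\omega\,dp .
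\]
The brackets vanish for $h=g$ by P1. This proves (i).

\emph{Step 4: analyticity.} Substituting $p=\omega\cdot a(s)$ in each term, we see that $\I_x$ has the form (\ref{weight}) with the weight
\[
w=w^0+\sum_{\text{junctions}}\ \sum_{\alpha\ge2}c_\alpha\chi_\alpha Y\,\Big(\nu_\alpha\one_{I_\alpha}(s)\one_{\{t_1\in I_1\}}-\nu_1\one_{I_1}(s)\one_{\{t_\alpha\in I_\alpha\}}\Big).
\]
Divide $\Sc$ into finitely many intervals on which the indicator functions of $s$ are constant. On each of them $w$ is a fixed distribution $u(x,\omega,p)$. Let $s_0$ lie in the closure of such an interval. We may assume $s_0\in\J$, since otherwise $u=0$. Let $L$ be the line through $a(s_0)$ and $V_j$, and note that $x_0\notin L$. We examine $u$ near $(x_0,\Pi)$ for each plane $\Pi\supset L$.

If $\Pi$ is the plane of a junction, then $s_0=s_\alpha$ for some $\alpha$, and $u=\nu_\alpha(b_\alpha\delta'(\lambda)+c_\alpha W)$ near $(x_0,\Pi)$. For $\alpha=1$ this uses $\sum c_\alpha=0$.

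For any other $\Pi\supset L$, the part $w^0$ is locally a constant multiple of $\delta'(\lambda)$. A correction term vanishes near $\Pi$ unless $\Pi\in K_\alpha\setminus Z$. In that case $\chi_\alpha=1$ and $Y$ is analytic near $\Pi$. The remaining indicator is locally either $1$ or the Heaviside function of $\pm(\omega\cdot b-p)$. Here $b$ is an endpoint of that one of the arcs $a(I_1),a(I_\alpha)$ whose interval does not contain $s_0$, so $b\notin L$.

In all cases, $WF_A(u)$ lies locally in the union of the conormal bundles of hypersurfaces $\omega\cdot b=p$ with $b\notin L$, where $b$ is either $x$ or a fixed point. The circle of planes containing $L$ is transversal to each of these hypersurfaces. Consequently
\[
U(x,y,\theta)=\int_{S^2}u(x,\omega,\omega\cdot y)\,\delta(\omega\cdot\theta)\,d\omega
\]
is real analytic near $(x_0,a(s_0),v_j(s_0))$. By the definition of $G$, the kernel is
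\[
\psi(s,\theta)=\frac1{8\pi^2}\,a'(s)\cdot\nabla_\theta U(x,a(s),\theta).
\]
Compactness in $s_0$ gives the uniform radius and bound in (ii).
\end{proof}

\subsection{The contribution of the shadows}

Fix $j$ and write $V=V_j$. Consider complex affine functions $\xi(z)=\omega\cdot z-p$, also regarded as linear forms in the homogeneous coordinates $(z,1)$. Put $\hat V=(V,1)$ if $V$ is finite and $\hat V=(v_j,0)$ otherwise. We identify the affine space $\{\xi:\xi(\hat V)=1\}$ with $\C^3$ by a real affine map, and denote by $B_r$ its open ball of radius $r$ around $0$. Each source defines a complex plane in this space,
\[
H_s=\{\xi:\ \xi(\hat V)=1,\ \xi(a(s))=0\}.
\]
The next lemma, proved in the appendix, says that holomorphic functions on these planes which nearly agree in pairs are close to a single holomorphic function.

\begin{lemma}\label{lem2}
There are $c>0$ and a set $\mathcal P$ of pairs $(s,t)$ with $a(s)\ne a(t)$ such that:
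\begin{itemize}
\item[(i)] If $(s,t)\in\mathcal P$ and $e$ is the unit vector along $a(t)-a(s)$, then $|e\times v_j|\ge c$ and $|\det(e,v_j,v_i)|\ge c$ for $i\ne j$, both at $s$ and at $t$.
\item[(ii)] For each $r$ there are $R\ge r$ and $C$ with the following property. Let $F_s$, $s\in\Sc$, be uniformly bounded holomorphic functions on $H_s\cap B_R$, with $|F_s-F_t|\le\eps$ on $H_s\cap H_t\cap B_R$ for all $(s,t)\in\mathcal P$. Then there is a holomorphic function $F$ on $B_r$ with $|F-F_s|\le C\eps$ on $H_s\cap B_r$ for all $s$.
\end{itemize}
The constant $C$ does not depend on the size of the $F_s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
We will choose $r$, then $R$, and then $\eta$, independently of $f$ and of $x$ near $x_0$. Put $\eps=\|g\|_{C^3(M'_\eta)}$. Let $\phi_j(s,\theta)$ be smooth, equal to $1$ within the angle $2\eta$ of $v_j(s)$, and supported within the angle $3\eta$. By G1, the supports of the functions $\phi_j(s,\pm\theta)$ are disjoint for small $\eta$. Define
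\[
h_j=\phi_j(s,\theta)\big(g(s,\theta)-g(s,-\theta)\big),\qquad
g_0=\Big(1-\sum_j\big(\phi_j(s,\theta)+\phi_j(s,-\theta)\big)\Big)g .
\]
Then $\|g_0\|_{C^3}\le C\eps$, and $g-g_0-\sum h_j$ is even in $\theta$. Hence
\begin{equation}\label{split}
Gg=Gg_0+\sum_jGh_j,\qquad f(x)=\I_xg_0+\sum_j\I_xh_j .
\end{equation}
It remains to prove $|\I_xh_j|\le C\eps$ for each $j$. We encode $h_j$ by its Fantappi\`e transform
\[
F_s(\xi)=\int_{S^2}\frac{h_j(s,\theta)}{(\omega\cdot\theta)^2}\,d\theta,\qquad\xi\in H_s .
\]
On $H_s$ the quantity $\omega\cdot v_j(s)$ is a positive constant, bounded below uniformly in $s$. For any given $R$, the function $F_s$ is thus holomorphic and bounded on $H_s\cap B_R$ once $\eta$ is small.

\emph{Step 1: $\I_xh_j$ in terms of the $F_s$.} Use orthonormal coordinates $y\in\R^2$ on $v_j(s)^\perp$, continuous in $s$. For $\theta=v_j(s)+y$ and $\xi\in H_s$ we have $\omega\cdot\theta=b(s)(1+\zeta\cdot y)$, where $b(s)=\omega\cdot v_j(s)$ and $\zeta\in\C^2$ is an affine coordinate on $H_s$. Expand
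\[
\psi(s,v_j(s)+y)=\sum_\alpha\psi_\alpha(s)y^\alpha,\qquad(1+\zeta\cdot y)^{-2}=\sum_\alpha k_\alpha\zeta^\alpha y^\alpha .
\]
Here $|k_\alpha|\ge1$, and $|\psi_\alpha|\le C^{1+|\alpha|}$ by Lemma \ref{lem1}. For $\Phi=\sum\Phi_\alpha\zeta^\alpha$ set
\[
\Lambda_s\Phi=b(s)^2\sum_\alpha\psi_\alpha(s)\Phi_\alpha/k_\alpha .
\]
By Cauchy's inequalities we can fix $r$ such that $|\Lambda_s\Phi|\le C\sup_{H_s\cap B_{r/2}}|\Phi|$. By construction $\Lambda_s[(\omega\cdot\theta)^{-2}]=\psi(s,\theta)$ for $\theta$ in a fixed conic neighborhood of $v_j(s)$. For small $\eta$ it follows that
\begin{equation}\label{viaF}
\I_xh_j=\int_\Sc\Lambda_sF_s\,ds .
\end{equation}

\emph{Step 2: cancellation.} We claim that
\begin{equation}\label{cancel}
\int_\Sc\Lambda_s(F|_{H_s})\,ds=0\qquad\text{for every $F$ holomorphic on }B_r .
\end{equation}
Let $z\ne x$ be a point such that a positive multiple of $(z,1)$ is close to $\hat V$. An object supported near $z$ vanishes at $x$, and its data are supported within the angle $\eta_0$ of $v_j(s)$. Applying Lemma \ref{lem1} to all such objects, and using polar coordinates at $a(s)$, gives $\int_\Sc\psi(s,z-a(s))\,ds=0$. On $H_s$ we have $\xi(z)=\omega\cdot(z-a(s))$, so this is (\ref{cancel}) for $F(\xi)=\xi(z)^{-2}$.

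For $F(\xi)=\xi(\hat z)^{-2}$, the left side of (\ref{cancel}) is an analytic function of $\hat z\in\R^4$ near $\hat V$. It vanishes on an open set, and hence identically. Differentiating at $\hat V$ gives (\ref{cancel}) for all polynomials. These approximate any $F$ holomorphic on $B_r$ uniformly on $B_{r/2}$, which proves the claim.

\emph{Step 3: consistency of pairs of views.} Take $R$ from Lemma \ref{lem2}, and let $(s,t)\in\mathcal P$. Let $\xi_0,\xi_1$ be real affine functions vanishing at $a(s)$ and $a(t)$, with orthogonal gradients $\omega_0,\omega_1$, such that $\xi_0(\hat V)=0$, $|\omega_0|=1$ and $\xi_1(\hat V)=1$. By Lemma \ref{lem2}(i), $\xi_1$ is bounded uniformly in the pair. The line $H_s\cap H_t$ is $\{\xi_1+\tau\xi_0\}$, and $|\tau|\le CR$ on its intersection with $B_R$.

On the support of $h_j(s,\cdot)$, the quantity $\omega_1\cdot\theta$ is bounded below and $|\omega_0\cdot\theta|\le3\eta$. Hence
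\[
P_s(\mu)=\int_{S^2}\frac{h_j(s,\theta)}{\omega_1\cdot\theta}\,\delta\big((\omega_0-\mu\omega_1)\cdot\theta\big)\,d\theta
\]
is supported in $|\mu|\le C_0\eta$, with $C_0$ independent of $\eta$, and
\begin{equation}\label{pencil}
F_s(\xi_1+\tau\xi_0)=\int\frac{P_s(\mu)\,d\mu}{(1+\tau\mu)^2},\qquad P_s'(\mu)=-Gh_j(s,\omega_0-\mu\omega_1).
\end{equation}
The same holds at $t$.

For $i\ne j$, Lemma \ref{lem2}(i) bounds $|\omega_0\cdot v_i|$ from below. If $\eta$ is small and $|\mu|\le C_0\eta$, then $Gh_i$ vanishes at $\omega_0-\mu\omega_1$ in both views. Now P1 and (\ref{split}) show that, on this interval,
\[
P_s'(\mu)-P_t'(\mu)=Gg_0(s,\omega_0-\mu\omega_1)-Gg_0(t,\omega_0-\mu\omega_1).
\]
Integrating from an end of the interval gives $|P_s-P_t|\le C\eps$. Choose $\eta$ so small that $|\tau\mu|\le\frac12$ in (\ref{pencil}). Then $|F_s-F_t|\le C\eps$ on $H_s\cap H_t\cap B_R$.

\emph{Step 4: conclusion.} Let $F$ be the function given by Lemma \ref{lem2}. By (\ref{viaF}) and (\ref{cancel}),
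\[
|\I_xh_j|=\Big|\int_\Sc\Lambda_s(F_s-F|_{H_s})\,ds\Big|\le C\eps .
\]
Together with (\ref{split}) this proves (\ref{stab2}).
\end{proof}

\textbf{Remarks.}
\begin{itemize}
\item[--] If the trajectory has finitely many self-intersections and nonzero curvature somewhere, then almost all configurations of finite points satisfy G1--G3. For G2, apply Sard's theorem to $(s,t,\tau)\mapsto a(s)+\tau(a(t)-a(s))$.
\item[--] Let $\Gamma$ be a helical arc of less than one turn, $V_1$ the vertical point at infinity, and $V_2$ any point inside the cylinder of the helix. Then G1--G3 hold; for G2 recall that $V_2$ lies on only one chord spanning less than a turn \cite{dnk}. Theorem \ref{thm2} thus handles axial truncation and a small inclusion together, at every interior point of the convex hull of $\Gamma$ that is not on a line joining $V_2$ to a source.
\item[--] Visibility of singularities and thinness of the missing set would not be enough. Let $\phi\ge0$ be a nonzero smooth function supported in a short interval around $1$. The classical interior null function $f(z)=-\frac1\pi\int_\R\phi'(|z|^2+t^2)\,dt$ (cf. \cite{nat}) has integral $\phi(\rho^2)$ over each line at distance $\rho$ from $0$, while $f(0)\neq0$. Discarding an arbitrarily thin neighborhood of the rays tangent to a sphere therefore destroys even uniqueness at its center.
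\end{itemize}

\section{Appendix}

We prove Lemma \ref{lem2}. The function $F$ will be a Newton series for interpolation on the planes $H_s$. Interpolation at the vertices of a hyperplane arrangement is due to Chung and Yao \cite{cy}, and divided differences along the lines of the arrangement appear in de Boor's error formula \cite{deboor}. What we need in addition is an identity that measures the effect of inconsistent data.

Let $\ell_k$, $k\in U$, be finitely many real affine functions on $\C^3$, with gradients $n_k$. Assume that $[klm]=\det(n_k,n_l,n_m)\ne0$ for distinct indices. Let $\zeta_{klm}$ be the common zero of $\ell_k,\ell_l,\ell_m$, and choose $\rho\ge1$ such that all these points lie in $B_{\rho/2}$. Put $\pi_S=\prod_{k\in S}\ell_k$. Parametrize the line $L_{kl}=\{\ell_k=\ell_l=0\}$ as $\zeta_{kl}+\tau\,n_k\times n_l/|n_k\times n_l|$, where $\zeta_{kl}$ is its point nearest to $0$. For $u$ holomorphic on $L_{kl}\cap B_{2\rho}$ define
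\[
D^U_{kl}(u)=\frac1{2\pi i\,|n_k\times n_l|}\oint_{|\tau|=\rho}\frac{u\,d\tau}{\pi_{U\setminus\{k,l\}}}=-D^U_{lk}(u).
\]
If no four of the planes $\ell_k=0$ have a common point, the residue theorem gives
\[
D^U_{kl}(u)=\sum_{m\in U\setminus\{k,l\}}\frac{u(\zeta_{klm})}{[klm]\,\pi_{U\setminus\{k,l,m\}}(\zeta_{klm})}.
\]
The denominators are antisymmetric in $l,m$. Therefore
\begin{equation}\label{res}
\sum_{l\in U\setminus\{k\}}D^U_{kl}(\Phi)=0\qquad\text{if $\Phi$ is holomorphic on }\{\ell_k=0\}\cap B_{2\rho}.
\end{equation}
By perturbing the constant terms of the $\ell_l$, $l\neq k$, we see that (\ref{res}) also holds when four planes meet.

Given functions $u_{kl}=u_{lk}$ on the lines, define the polynomials
\begin{align*}
\Delta(S;m)&=\sum_{\{k,l\}\subset S}[klm]\,D^{S\cup\{m\}}_{kl}(u_{kl})\,\pi_{S\setminus\{k,l\}},\\
Q(k_1,\dots,k_N)&=\sum_{n=1}^N\Delta(\{k_1,\dots,k_{n-1}\};k_n).
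\end{align*}

\begin{lemma}\label{lem3}
If $U$ is the disjoint union of $S$ and $\{i,j\}$, then
\begin{multline}\label{swap}
\Delta(S;i)+\Delta(S\cup\{i\};j)-\Delta(S;j)-\Delta(S\cup\{j\};i)\\
=\sum_{k\in S}[kij]\,\pi_{S\setminus\{k\}}\sum_{l\in U\setminus\{k\}}D^U_{kl}(u_{kl}).
\end{multline}
If all $u_{kl}$ are restrictions of one holomorphic function $\Phi$ on $B_{2\rho}$, then $Q(k_1,\dots,k_N)$ does not depend on the order of the indices. It equals $\Phi$ if $\Phi$ is a polynomial of degree at most $N-3$.
\end{lemma}

\begin{proof}
We have $D^{S\cup\{i\}}_{kl}(u)=D^U_{kl}(\ell_ju)$. A pair $\{k,l\}\subset S$ thus contributes to the left side of (\ref{swap}) the term
\[
\pi_{S\setminus\{k,l\}}\big(D^U_{kl}(A\,u_{kl})-A\,D^U_{kl}(u_{kl})\big),\qquad A=[kli]\ell_j-[klj]\ell_i .
\]
By Cramer's rule, $A=[lij]\ell_k-[kij]\ell_l+\text{const}$, and $A$ equals this constant on $L_{kl}$. The contribution is therefore
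\[
[kij]\,\pi_{S\setminus\{k\}}D^U_{kl}(u_{kl})+[lij]\,\pi_{S\setminus\{l\}}D^U_{lk}(u_{kl}).
\]
The pairs $\{k,i\}$ and $\{k,j\}$ contribute $[kij]\,\pi_{S\setminus\{k\}}\big(D^U_{ki}(u_{ki})+D^U_{kj}(u_{kj})\big)$. Summation gives (\ref{swap}).

For restrictions of one $\Phi$, the right side vanishes by (\ref{res}), so adjacent indices in $Q$ can be exchanged. Let $\Phi$ be a polynomial of degree at most $N-3$. The contours can then be enlarged at will, and $\Delta(S;m)=0$ for $|S|\ge N$. Hence appending three generic real planes through a given real point $\zeta$ does not change $Q$. Move these three indices to the front. The term with $n=3$ is then $\Phi(\zeta)$. Every product in the later terms contains one of the three new affine functions, so it vanishes at $\zeta$. Thus $Q(\zeta)=\Phi(\zeta)$.
\end{proof}

We return to the planes $H_s$. In the coordinates $\zeta\in\C^3$, write $\xi(a(s))=\ell_s(\zeta)$, and let $n(s)$ be the gradient of $\ell_s$. It is smooth in $s$, and nonzero by G1.

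\begin{lemma}\label{lem4}
Let $t^*$ be an interior point of $\Sc$ with $\det(n,n',n'')(t^*)\ne0$. Let $\Sigma\subset\Sc$ be a finite set, possibly empty, such that $\det(n(t^*),n'(t^*),n(s))\ne0$ for $s\in\Sigma$. If $A$ is a sufficiently short interval around $t^*$ and $\mathcal N$ is a sufficiently small neighborhood of $\Sigma$, then for each $r\geq1$ there are $\rho\ge r$ and $C$ with the following properties.
\begin{itemize}
\item[(a)] If $\Phi$ is holomorphic on $B_{3\rho}$, then $\sup_{B_r}|\Phi|\le C\sup_{t\in A}\sup_{H_t\cap B_{3\rho}}|\Phi|$.
\item[(b)] Let $F_s$, $s\in A\cup\mathcal N$, be uniformly bounded holomorphic functions on $H_s\cap B_{3\rho}$. Assume that $|F_s-F_t|\le\eps$ on $H_s\cap H_t\cap B_{3\rho}$ for $t\in A$ and $s\ne t$. Then there is a holomorphic $F$ on $B_r$ with $|F-F_s|\le C\eps$ on $H_s\cap B_r$ for all $s\in\mathcal N$.
\end{itemize}
\end{lemma}

\begin{proof}
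We may assume $|A|\le1$. Let $t_1,t_2,\dots$ be the interior dyadic subdivision points of $A$, listed by generation, and let the index $k$ refer to $\ell_{t_k}$. The first $N$ points are separated by $|A|/2N$. If $i$ of them lie to the left of $t_k$, then
\begin{equation}\label{nodes}
\prod_{m\le N,\ m\ne k}|t_m-t_k|\ge i!\,(N-1-i)!\,\Big(\frac{|A|}{2N}\Big)^{N-1}\ge c^N .
\end{equation}
We allow one further index $s\in\mathcal N$. Taking divided differences of $n$ shows that, uniformly,
\begin{gather*}
|[klm]|\asymp|t_k-t_l|\,|t_k-t_m|\,|t_l-t_m|,\\
|[kls]|\asymp|n_k\times n_l|\asymp|t_k-t_l|,\qquad|n_k\times n_s|\asymp1 .
\end{gather*}
The triple intersection points are uniformly bounded. Indeed, after taking divided differences, their equations are small perturbations of one of the nonsingular systems
\[
\ell_t=\partial_t\ell_t=\partial_t^2\ell_t=0\qquad\text{or}\qquad\ell_t=\partial_t\ell_t=\ell_{s_0}=0,\qquad t=t^*,\ s_0\in\Sigma .
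\]
For large $\rho$ we therefore have $|\ell_m|\ge\frac\rho2|[klm]|/|n_k\times n_l|$ on the contour in $L_{kl}$, also when one of the indices is $s$. Together with (\ref{nodes}) this yields
\[
|D^U_{kl}(u)|\le C_1^N\rho^{3-N}\sup_{|\tau|=\rho}|u|\qquad\text{for }U=\{1,\dots,N\}\text{ or }U=\{1,\dots,N,s\},
\]
for all $k,l\in U$, with $C_1$ independent of $N$, $s$ and $\rho$. The products $\pi_S$ with $S\subset U$ are bounded by $(C_2r)^{N+1}$ on $B_r$. Fix $\rho$ to be a sufficiently large multiple of $r$. Then, on $B_r$,
\begin{equation}\label{decay}
N^2\,|\pi_S|\,|D^U_{kl}(u)|\le C\,2^{-N}\sup_{|\tau|=\rho}|u|.
\end{equation}
For uniformly bounded data, $Q(1,\dots,N)$ thus converges uniformly on $B_r$ and is bounded by $C\sup|u_{kl}|$. Moreover, $Q(1,\dots,N,s)$ has the same limit.

If the data are restrictions of a function $\Phi$ holomorphic on $B_{2\rho}$, this limit is $\Phi$. For polynomials this follows from Lemma \ref{lem3}. The general case follows by Taylor approximation, since the contours lie in the closure of $B_{3\rho/2}$. This proves (a).

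For (b), take $u_{kl}=F_{t_k}$ for integers $k<l$, and $u_{ks}=F_s$. Let $F=\lim Q(1,\dots,N)$, which does not depend on $s$. Move the index $s$ from the last to the first place in $Q(1,\dots,N,s)$. The exchange of $n$ and $s$ changes $Q$ by the expression (\ref{swap}) with $S=\{1,\dots,n-1\}$. By (\ref{res}), we may replace $u_{kl}$ on its right side by $u_{kl}-F_{t_k}$, which is bounded by $\eps$. Hence (\ref{decay}) gives
\begin{equation}\label{moved}
|Q(1,\dots,N,s)-Q(s,1,\dots,N)|\le C\eps\sum_{n\le N}2^{-n}\le C\eps\qquad\text{on }B_r .
\end{equation}

On $H_s$, the polynomial $Q(s,1,\dots,N)$ involves only the data $u_{ks}$, because all other terms contain the factor $\ell_s$. Let $\Phi$ be the composition of $F_s$ with the orthogonal projection onto $H_s$. It is holomorphic on $B_{2\rho}$, since $\operatorname{dist}(0,H_s)\le\rho/2$. On $H_s$, the polynomial $Q(s,1,\dots,N)$ agrees with the one formed from the restrictions of $\Phi$. The latter is independent of the order of the indices, and so tends to $\Phi$. Letting $N\to\infty$ in (\ref{moved}) proves (b).
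\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
For $i\ne j$, let $n(V_i)$ be the gradient of $\xi\mapsto\xi(\hat V_i)$. Two of our gradients are dependent exactly when the corresponding points are collinear with $V$. Three are dependent exactly when the points are coplanar with $V$. By G3 there is an open interval on which $\det(n,n',n'')\ne0$. Fix a point $t_0$ in it.

Given $s_0\in\Sc$, choose $t^*$ in that interval such that, for $s\in\Sigma=\{s_0,t_0\}$ and all $i\ne j$,
\begin{equation}\label{partner}
\begin{gathered}
\det(n(t^*),n'(t^*),n(s))\ne0,\qquad\det(n(t^*),n'(t^*),n(V_i))\ne0,\\
\det(n(t^*),n(s),n(V_i))\ne0 .
\end{gathered}
\end{equation}
This is possible because each condition holds on a dense open subset. Indeed, suppose that $\det(n,n',b)$ vanishes on a subinterval for some $b\ne0$. Then so does $\det(n,n'',b)$, which forces $n(t)$ to be parallel to $b$ there, contrary to $\det(n,n',n'')\ne0$. For the last condition, $n(s)\times n(V_i)\ne0$ by G1, and $n(t)$ does not stay in a plane on any subinterval.

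Apply Lemma \ref{lem4} with these $t^*$ and $\Sigma$. If $A$ and $\mathcal N$ are small enough, (\ref{partner}) implies property (i) for all pairs $(s,t)$ with $t\in A$, $s\in A\cup\mathcal N$ and $s\ne t$. When both points are in $A$, we use that $e$ is close to the tangent direction at $t^*$.

By compactness, finitely many of the neighborhoods, say $\mathcal N_1,\dots,\mathcal N_k$, cover $\Sc$. Let $\mathcal P$ be the union of the corresponding sets of pairs. For any $r'$, if $R$ is large enough, Lemma \ref{lem4}(b) gives holomorphic functions $F^1,\dots,F^k$ on $B_{r'}$ with $|F^l-F_s|\le C\eps$ on $H_s\cap B_{r'}$ for $s\in\mathcal N_l$.

All the $\mathcal N_l$ contain a short interval $A_0$ around $t_0$. Hence $|F^l-F^1|\le C\eps$ on $H_t\cap B_{r'}$ for $t\in A_0$. Apply Lemma \ref{lem4}(a) to $A_0$, with $\Sigma$ empty, and take for $r'$ the radius $3\rho$ that it requires. We obtain $|F^l-F^1|\le C\eps$ on $B_r$. Thus $F=F^1$ satisfies (ii).
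\end{proof}

\end{document}
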